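\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Nodal sets of parabolic equations: a short proof]{A short proof of the finite measure theorem for nodal sets of parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u$ solve $\partial_t u=\partial_i(a^{ij}\partial_j u)+b^i\partial_i u+cu$ in a domain of $\RR^n$, where the $a^{ij}$ are Lipschitz for the parabolic distance and $b^i,c$ are bounded. Huang and Jiang proved that, at every time when $u$ is not identically zero, its nodal set has locally finite $(n-1)$-dimensional Hausdorff measure, with a bound in terms of one growth ratio. Their proof rests on an almost monotone frequency, quantitative uniqueness of tangent maps, cone-splitting and a neck decomposition.

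We give a short proof that needs none of these. The equation is used only to show that, on each small ball, a time slice is close to a polynomial of bounded degree, with a relative error that is a power of the radius. For any continuous function with this property we bound the zero set by counting approximate zeros on parallel lines. The argument also gives the Minkowski estimate, and it covers H\"older coefficients under a doubling assumption.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The size of the zero set is a basic measure of how much a solution of a partial differential equation oscillates. This paper concerns the zero set, at a fixed time, of a solution of
\begin{equation}\label{e:PDE}
\partial_t u=\partial_i\big(a^{ij}(x,t)\partial_j u\big)+b^i(x,t)\partial_i u+c(x,t)u
\end{equation}
in the cylinder $Q_2$. Here $Q_r(x,t)=B_r(x)\times(t-r^2,t]\subset\RR^n\times\RR$ and $Q_r=Q_r(0,0)$. The matrix $(a^{ij})$ is symmetric, and
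\begin{equation}\label{e:bounds}
(1+\lambda)^{-1}\delta^{ij}\le a^{ij}\le(1+\lambda)\delta^{ij},\qquad |b^i|,|c|\le\lambda .
\end{equation}
For some $\alpha\in(0,1]$ we also require
\begin{equation}\label{e:reg}
|a^{ij}(x,t)-a^{ij}(y,s)|\le\lambda\big(|x-y|^2+|t-s|\big)^{\alpha/2}.
\end{equation}
The Lipschitz case is $\alpha=1$. A solution means a weak solution belonging to $L^2(Q_2)$. It is continuous in $Q_2$, and we write $Z_t=\{x\in B_2:u(x,t)=0\}$.

\subsection{Finite Measure Theorem}

For elliptic equations, upper bounds for the nodal measure go back to Donnelly--Fefferman \cite{DF} and Lin \cite{Lin} in the analytic case, and to Hardt--Simon \cite{HS} in the non-analytic case. See Logunov \cite{Log} for polynomial bounds and Jiang--Wang \cite{JW} for Dini coefficients. For rough coefficients, the classical arguments treat the nodal set as a hypersurface away from a singular set of codimension two. A time slice of a parabolic solution has no such structure. For example, if $u=x_1^2+2t$, then $\nabla u$ vanishes at every point of $Z_0$.

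In the parabolic setting, Angenent \cite{An} treated $n=1$, and Lin \cite{Lin} treated analytic time-independent coefficients. Han--Lin \cite{HL} estimated the space-time nodal set under a doubling assumption. The problem for an individual time slice and general coefficients was settled by Huang and Jiang \cite{HJ}. Later, Hallgren, Koirala and Ma \cite{HKM} used neck decompositions in space-time to prove Minkowski estimates and rectifiability for nodal and singular sets, with consequences for almost every time. To our knowledge, the proof in \cite{HJ} is the only one that covers every time slice in this generality.

Our purpose is to give a short proof of their theorem.

\begin{theorem}[Huang--Jiang]\label{t:Lip}
Let $u$ solve \eqref{e:PDE} in $Q_2$, and assume \eqref{e:bounds} and \eqref{e:reg} with $\alpha=1$. Let $t_0\in(-4,0]$, and suppose that $u(\cdot,t_0)\not\equiv0$. Then
\[
\Lambda:=\frac{\int_{Q_2}u^2\,dx\,dt}{\int_{B_{3/2}}u^2(x,t_0)\,dx}
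\]
is finite, and
\begin{equation}\label{e:main}
\cH^{n-1}(Z_{t_0}\cap B_1)\le C,\qquad
\Vol\big(B_r(Z_{t_0}\cap B_1)\big)\le Cr\quad\text{for }0<r\le1 .
\end{equation}
The constant $C$ depends only on $n$, $\lambda$, $\Lambda$ and $\delta:=\min\{1,t_0+4\}$.
\end{theorem}

\begin{remark}
In \cite{HJ} the constant is written $C(n,\lambda,\Lambda)$, and the proof is carried out at $t_0=0$. Theorem \ref{t:Lip} gives a constant of this form whenever $t_0$ stays away from $-4$. The dependence on $\delta$ cannot be dropped. Indeed, for the caloric function $e^{-k^2(t+4)}\sin(kx_1)$, the ratio $\Lambda$ is comparable to $k^{-2}e^{2k^2(t_0+4)}$. For large $k$ it therefore equals $1$ at some $t_0\in(-4,0)$, while $\cH^{n-1}(Z_{t_0}\cap B_1)\ge c(n)k$.
\end{remark}

\begin{remark}
A solution of $|\partial_tu-\partial_i(a^{ij}\partial_ju)|\le\lambda(|u|+|\nabla u|)$ solves \eqref{e:PDE} for suitable measurable $b^i,c$ satisfying \eqref{e:bounds}. So the theorem applies to this inequality as well.
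\end{remark}

As in \cite{HJ}, Lipschitz regularity serves only to provide a doubling estimate. Theorem \ref{t:Lip} is then a case of the following result.

\begin{theorem}\label{t:Holder}
Let $u$ solve \eqref{e:PDE} in $Q_2$, and assume \eqref{e:bounds} and \eqref{e:reg} with $\alpha\in(0,1]$. Let $t_0\in(-4,0]$ and $\rho\in(0,1/2]$ satisfy $4\rho^2<t_0+4$. Suppose that
\begin{equation}\label{e:doubling}
0<\int_{Q_{2r}(x,t_0)}u^2\le D\int_{Q_r(x,t_0)}u^2
\qquad\text{for all }x\in B_1,\ 0<r\le\rho .
\end{equation}
Then \eqref{e:main} holds with $C=C(n,\lambda,\alpha,\rho,D)$.
\end{theorem}

Taking $t_0=0$ and $\rho=1/2$ gives the theorem of \cite{HJ} for H\"older coefficients. The remaining theorems stated in the introduction of \cite{HJ}, on global solutions and on the monotonicity of $\dim Z_t$, are short consequences of Theorem \ref{t:Lip}, backward uniqueness and the maximum principle. We do not repeat those deductions.

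\subsection{Zero Sets of Approximable Functions}

Only one property of the function $u(\cdot,t_0)$ enters the measure estimate. Throughout the paper, $\|f\|_E=\sup_E|f|$.

\begin{definition}\label{d:approx}
Let $d\ge1$ be an integer, let $\beta,A>0$, and let $s_0\in(0,1/2]$. A continuous function $f:B_2\to\RR$ is \emph{$(d,\beta,A,s_0)$-approximable} if the following holds for every $x\in B_1$ and $0<s\le s_0$. We have $\|f\|_{B_s(x)}>0$, and there is a polynomial $P$ of degree at most $d$ with
\[
\|f-P\|_{B_s(x)}\le As^\beta\|f\|_{B_s(x)} .
\]
\end{definition}

The polynomials need not be homogeneous or satisfy any equation. We never compare the polynomials belonging to different balls.

\begin{theorem}\label{t:zero}
Let $f$ be $(d,\beta,A,s_0)$-approximable, and let $Z=\{f=0\}$. There is $C=C(n,d,\beta,A,s_0)$ such that
\[
\cH^{n-1}(Z\cap B_1)\le C,\qquad \Vol\big(B_r(Z\cap B_1)\big)\le Cr\quad\text{for }0<r\le1 .
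\]
\end{theorem}

The idea is as follows. Fix a point and a scale. By the Remez inequality, the restriction of $f$ to most lines through the point is still close to a polynomial in the relative sense. The proportion of exceptional lines is at most a power of the scale, so it is summable over dyadic scales. Hence at least half of the lines through the point are good at all small scales at once. On a short segment, at most $d$ separated approximate zeros can have this property. Fubini's theorem then gives the volume bound.

Several ingredients have earlier sources. Counting zeros on lines is a classical way to estimate nodal sets \cite{DF,Lin}. The closest antecedent of Theorem \ref{t:zero} is Yomdin's theorem \cite{Yom}, which bounds in this way the zero set of a smooth function whose derivatives of order $d+1$ are small. Theorem \ref{t:zero} replaces smoothness by approximation at all scales. Approximation by caloric polynomials after freezing the coefficients is standard \cite{AV,Han}, and the resulting power gain is also essential in \cite{HJ}. Polynomial approximation at a fixed time is combined with the Remez inequality, for a different purpose, by Wang and Zhang \cite{WZ}. Our blow-up at the maximum of a weighted quotient follows the pattern of Simon's proof of the Schauder estimates \cite{Sim}. What we believe to be new is the counting lemma of Section \ref{s:line} and its combination with a random choice of direction.

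\subsection{Outline}

Section \ref{s:back} states the published results that we use. In Section \ref{s:approx} we show that doubling makes a time slice approximable. Section \ref{s:line} contains the one-dimensional counting lemma, and Section \ref{s:dir} uses it to prove Theorem \ref{t:zero}. The main theorems are deduced in Section \ref{s:proof}.

\section{Background}\label{s:back}

This section lists the outside results needed in the proof. None of them concerns the size of nodal sets of solutions.

\subsection{Polynomials}

Let $P$ be a polynomial of degree at most $d$, and let $B\subset\RR^n$ be a ball of radius $s$. By scaling and the equivalence of norms in finite dimensions,
\begin{equation}\label{e:Markov}
\|\nabla P\|_B\le C_1s^{-1}\|P\|_B,\qquad C_1=C_1(n,d)\ge1 .
\end{equation}
The Remez inequality, in the form due to Brudnyi and Ganzburg \cite{BG}, states that
\begin{equation}\label{e:Remez}
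\|P\|_B\le\Big(\frac{4n\Vol(B)}{\Vol(E)}\Big)^{d}\|P\|_E
\end{equation}
for every measurable set $E\subset B$ of positive measure.

\subsection{Interior estimates}

Suppose that $u$ solves \eqref{e:PDE} in $Q_{2R}(x,t)$, where $R\le1$, and that \eqref{e:bounds} and \eqref{e:reg} hold. Local boundedness and the interior Schauder estimate for equations in divergence form \cite[Chapters IV and VI]{Lie} give
\begin{equation}\label{e:interior}
\|u\|_{Q_R(x,t)}+R\|\nabla u\|_{Q_R(x,t)}\le C(n,\lambda,\alpha)\Big(\fint_{Q_{2R}(x,t)}u^2\Big)^{1/2}.
\end{equation}

\subsection{Quantitative unique continuation}

The next statement is \cite[Theorem 2(2) and Theorem 3(2)]{EFV}, with the direction of time reversed. The same paper supplies the doubling estimate used in \cite{HJ}. We need it only to pass from Theorem \ref{t:Holder} to Theorem \ref{t:Lip}.

\begin{theorem}[Escauriaza--Fern\'andez--Vessella]\label{t:EFV}
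Let $v$ solve \eqref{e:PDE} in $Q_4$, and assume \eqref{e:bounds} and \eqref{e:reg} with $\alpha=1$. There is $N=N(n,\lambda)$ with the following properties.
\begin{enumerate}
\item For $0<r\le1/2$ and $\gamma=(1+N\log(1/r))^{-1}$,
\[
\int_{B_1}v^2(x,0)\,dx\le\Big(\int_{B_r}v^2(x,0)\,dx\Big)^{\gamma}\Big(N\int_{Q_4}v^2\Big)^{1-\gamma}.
\]
\item Suppose that $v(\cdot,0)\not\equiv0$ in $B_1$. Put $\Theta=\int_{Q_4}v^2\big/\int_{B_1}v^2(x,0)\,dx$ and $K=N\log(N\Theta)$. Then
\[
\int_{Q_{2r}}v^2\le K^K\int_{Q_r}v^2\qquad\text{for }0<r\le K^{-1/2}.
\]
\end{enumerate}
\end{theorem}

Here $K\ge1$ by \cite[Lemma 5]{EFV}. Hence (2) remains true when $\Theta$ is replaced by any upper bound for it.

\section{Polynomial Approximation in a Fixed Time Slice}\label{s:approx}

In this section we verify Definition \ref{d:approx} for a time slice. We freeze the coefficients at a scale $R$ somewhat larger than $s$, and take a Taylor polynomial of the solution of the frozen equation.

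\begin{proposition}\label{p:approx}
Under the assumptions of Theorem \ref{t:Holder}, the function $f=u(\cdot,t_0)$ is $(d,\beta,A,s_0)$-approximable, with parameters depending only on $n,\lambda,\alpha,\rho,D$.
\end{proposition}

\begin{proof}
Fix $x\in B_1$ and translate $(x,t_0)$ to the origin. Let $d\ge1$ be the least integer with $4^d\ge D$, and put $U(r)=(\fint_{Q_r}u^2)^{1/2}$. Iterating \eqref{e:doubling} gives
\begin{equation}\label{e:growth}
0<U(r')\le(2r'/r)^dU(r)\qquad\text{for }0<r\le r'\le\rho .
\end{equation}
Set
\[
\beta=\frac{\alpha}{d+1+\alpha},\qquad R=s^{1-\beta},\qquad\text{so that}\qquad R^\alpha(R/s)^d=s/R=s^\beta .
\]
We take $s_0$ so small that $2s\le R\le\rho/2$ whenever $s\le s_0$.

\textbf{Step 1: Freezing the coefficients.} Let $L=a^{ij}(0,0)\partial_i\partial_j$. In $Q_R$ we have $(\partial_t-L)u=\partial_iF^i+G$, where
\[
F^i=\big(a^{ij}-a^{ij}(0,0)\big)\partial_ju,\qquad G=b^i\partial_iu+cu .
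\]
By \eqref{e:interior}, $|F|\le CR^{\alpha-1}U(2R)$ and $|G|\le CR^{-1}U(2R)$ in $Q_R$. Extend $F$ and $G$ by zero outside $Q_R$. With $\Gamma_t$ the heat kernel of $L$, define
\[
v(\cdot,t)=\int_{-R^2}^t\Big(\partial_i\Gamma_{t-t'}*F^i(\cdot,t')+\Gamma_{t-t'}*G(\cdot,t')\Big)\,dt' .
\]
Since $\int\Gamma_t=1$ and $\int|\nabla\Gamma_t|\le Ct^{-1/2}$, the function $v$ is continuous and
\[
\|v\|_{Q_R}\le CR^\alpha U(2R).
\]
The difference $h=u-v$ solves $\partial_th=Lh$ in $Q_R$, and $\|h\|_{Q_R}\le CU(2R)$.

\textbf{Step 2: Taylor expansion.} Let $T$ be the Taylor polynomial of $h$ at the origin of parabolic degree $d$, where $t$ counts as degree two. The derivative estimates for constant coefficient equations give
\[
\|h-T\|_{Q_s}\le C(s/R)^{d+1}U(2R).
\]
Together with Step 1 and \eqref{e:growth}, this yields
\begin{equation}\label{e:uT}
\|u-T\|_{Q_s}\le C\big(R^\alpha+(s/R)^{d+1}\big)(R/s)^dU(s)\le Cs^\beta U(s).
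\end{equation}

\textbf{Step 3: Restriction to the time slice.} Put $P=T(\cdot,0)$. Since $\partial_t^kh=L^kh$ for all $k$, we have $T=\sum_{2k\le d}t^kL^kP/k!$. Hence \eqref{e:Markov} gives $\|T\|_{Q_s}\le C\|P\|_{B_s}$. Using \eqref{e:uT} twice, we obtain
\[
U(s)\le C\|P\|_{B_s}+Cs^\beta U(s)\le C\|f\|_{B_s}+Cs^\beta U(s).
\]
After decreasing $s_0$ we can absorb the last term, so $0<U(s)\le C\|f\|_{B_s}$. Now \eqref{e:uT} at $t=0$ gives $\|f-P\|_{B_s}\le Cs^\beta\|f\|_{B_s}$.
\end{proof}

\section{Counting Zeros on a Line}\label{s:line}

A nonzero polynomial of degree at most $d$ has at most $d$ zeros. In this section we prove a stable form of this fact. The approximate zeros may cluster at many different scales, so no single approximating polynomial need distinguish them all. We use a weight to select a scale at which a contradiction is visible.

\begin{lemma}[Counting Lemma]\label{l:count}
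For each integer $d\ge1$ there is $\epsilon=\epsilon(d)\in(0,1)$ with the following property. Let $r>0$, let $\tau_0,\dots,\tau_d$ be real numbers with $\tau_{i+1}-\tau_i\ge r$, and put $J=[\tau_0-r,\tau_d+r]$. Then no continuous function $g:J\to\RR$ satisfies both of these conditions:
\begin{enumerate}
\item $|g(\tau_i)|<\epsilon\|g\|_{[\tau_i-r,\tau_i+r]}$ for every $i$;
\item for every compact interval $I\subset J$ that contains some $\tau_i$, there is a polynomial $p$ of degree at most $d$ with $\|g-p\|_I\le\epsilon\|g\|_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such $r,\tau_i,g$ exist for a sequence of values $\epsilon\to0$. We omit the index of the sequence, and all limits are taken along it. Fix $\theta\in(\frac{d}{d+1},1)$, so that
\begin{equation}\label{e:theta}
j-1<\theta j<j\qquad\text{for }j=1,\dots,d+1 .
\end{equation}

\textbf{Step 1: Choice of scale.} Let
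\[
w(\tau)=\prod_{i=0}^d\big(r+|\tau-\tau_i|\big)^\theta .
\]
By (1), $|g|/w$ has a positive maximum on $J$. We may make an affine change of the variable, scaling $r$ accordingly, and multiply $g$ by a nonzero constant. These operations preserve the hypotheses and change $|g|/w$ only by a constant factor. We may therefore assume that the maximum is attained at $0$, and that
\[
g(0)=1,\qquad\min_i\,(r+|\tau_i|)=1 .
\]
Then $J$ contains $1$ or $-1$, so after a reflection $[0,1]\subset J$. Maximality gives
\begin{equation}\label{e:gbound}
|g(\tau)|\le\prod_{i=0}^d\Big(\frac{r+|\tau-\tau_i|}{r+|\tau_i|}\Big)^\theta\le(1+|\tau|)^{d+1}\qquad\text{for }\tau\in J .
\end{equation}

\textbf{Step 2: The limit polynomial.} Pass to a subsequence along which $r\to r_*\in[0,1]$ and $\tau_i\to\xi_i\in[-\infty,\infty]$. Let $S$ be the set of $i$ for which $\xi_i$ is finite, and let $k=\#S$. The normalization gives $k\ge1$. The intervals $J$ converge to
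\[
J_*=[\xi_0-r_*,\xi_d+r_*]\cap\RR\supset[0,1].
\]

Apply (2) with $I=J\cap[-H,H]$, where $H=\epsilon^{-1/(2d+2)}\to\infty$. By \eqref{e:gbound}, the resulting polynomials satisfy
\[
\|g-p\|_I\le\epsilon(1+H)^{d+1}\to0 .
\]
In particular they are bounded on $[0,1]$. Along a further subsequence they converge locally uniformly to a polynomial $q$ with $\deg q\le d$ and $q(0)=1$. In \eqref{e:gbound}, the factors with $i\notin S$ tend to $1$, and all denominators are at least $1$. Therefore
\begin{equation}\label{e:qbound}
|q(\tau)|\le\prod_{i\in S}\big(r_*+|\tau-\xi_i|\big)^\theta
\end{equation}
in the interior of $J_*$, and by continuity on all of $J_*$.

\textbf{Step 3: Counting.} We claim that $q$ has at least $k$ zeros, counted with multiplicity.

If $r_*>0$, the points $\xi_i$ with $i\in S$ are distinct. For such $i$, condition (1) and \eqref{e:gbound} give $|g(\tau_i)|\le\epsilon(2+|\tau_i|)^{d+1}\to0$. Since $\tau_i\in I$ eventually, $q(\xi_i)=0$.

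If $r_*=0$, consider a point that occurs exactly $j\ge1$ times among the finite $\xi_i$. It lies in $J_*$, so by \eqref{e:qbound} the polynomial $q$ vanishes there to order at least $\theta j$. The order is an integer, so by \eqref{e:theta} it is at least $j$. This proves the claim.

Thus $k\le\deg q\le d$. There are $d+1$ points $\xi_i$, so one of them is infinite and $J_*$ is unbounded. Letting $|\tau|\to\infty$ in \eqref{e:qbound} gives $\deg q\le\theta k<k$, a contradiction.
\end{proof}

\section{Good Directions and the Volume Estimate}\label{s:dir}

In this section we prove Theorem \ref{t:zero}. Let $f$ be $(d,\beta,A,s_0)$-approximable. For $x\in B_1$, $0<s\le s_0/4$ and $e\in S^{n-1}$, put
\[
M(x,s)=\|f\|_{B_{4s}(x)},\qquad m(x,s,e)=\min_{\pm}\ \max_{0\le\tau\le s}|f(x\pm\tau e)| .
\]
Write $\omega(s)=A(4s)^\beta$, and choose polynomials $P_{x,s}$ of degree at most $d$ with
\begin{equation}\label{e:Pxs}
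\|f-P_{x,s}\|_{B_{4s}(x)}\le\omega(s)M(x,s).
\end{equation}
Let $\mu$ be the rotation invariant probability measure on $S^{n-1}$.

\subsection{Exceptional directions at one scale}

We first show that $f$ can be very small along only a few directions.

\begin{lemma}\label{l:dir}
There is $C_0=C_0(n)\ge2$ such that, whenever $\kappa\ge\omega(s)$,
\[
\mu\{e:\ m(x,s,e)<\kappa M(x,s)\}\le C_0\kappa^{1/d}.
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa\le1/2$. Write $M=M(x,s)$ and $P=P_{x,s}$, so that $\|P\|_{B_{4s}(x)}\ge M/2$. Let
\[
\Sigma=\Big\{e:\ \max_{0\le\tau\le s}|f(x+\tau e)|<\kappa M\Big\}.
\]
The set to be estimated is $\Sigma\cup(-\Sigma)$. The sector $\{x+\tau e:e\in\Sigma,\ 0<\tau<s\}$ has volume $4^{-n}\mu(\Sigma)\Vol(B_{4s})$, and $|P|\le2\kappa M$ on it by \eqref{e:Pxs}. If $\mu(\Sigma)>0$, then \eqref{e:Remez} gives
\[
\frac M2\le\Big(\frac{4^{n+1}n}{\mu(\Sigma)}\Big)^d\,2\kappa M .
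\]
Since $M>0$, we conclude that $\mu(\Sigma)\le4^{n+2}n\,\kappa^{1/d}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:zero}}

Let $\epsilon=\epsilon(d)$ be as in Lemma \ref{l:count}, and let $C_1$ be as in \eqref{e:Markov}. Put $\kappa=(4C_0)^{-d}$ and $\eta=\epsilon\kappa/C_1$. Since $\omega(s)$ is a constant times a positive power of $s$, we can fix $\ell\in(0,s_0/4]$, depending only on $n,d,\beta,A,s_0$, such that
\begin{equation}\label{e:ell}
\omega(\ell)\le\frac{\epsilon\kappa}{8},\qquad
C_0\sum_{j=0}^\infty\Big(\frac{\omega(2^{-j}\ell)}{\epsilon}\Big)^{1/d}\le\frac14 .
\end{equation}
For $0<r\le\ell$ we will estimate the volume of
\[
E=\{x\in B_1:\ \dist(x,Z)<\eta r\}.
\]

\textbf{Step 1: Points of $E$ are approximate zeros.} Given $x\in E$, choose $z\in Z$ with $|x-z|<\eta r$. Since $\|P_{x,r}\|_{B_{4r}(x)}\le2M(x,r)$, we obtain from \eqref{e:Pxs}, \eqref{e:Markov} and \eqref{e:ell} that
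\begin{equation}\label{e:small}
|f(x)|=|f(x)-f(z)|\le\Big(2\omega(r)+\frac{C_1\eta}{2}\Big)M(x,r)<\epsilon\kappa M(x,r).
\end{equation}

\textbf{Step 2: Choice of direction.} Call $e\in S^{n-1}$ \emph{good} for $x\in B_1$ if
\begin{align}
\kappa M(x,r)&\le m(x,r,e),\label{e:good1}\\
\omega(s)M(x,s)&\le\epsilon\,m(x,s,e)\qquad\text{for all }s=2^{-j}\ell,\ j\ge0 .\label{e:good2}
\end{align}
By Lemma \ref{l:dir} and \eqref{e:ell}, each of these two conditions fails on a set of directions of measure at most $1/4$. So at every $x$ the good directions have measure at least $1/2$. The good pairs $(x,e)$ form a relatively closed subset of $B_1\times S^{n-1}$, because $m$ and $M$ are continuous. By Fubini's theorem there is one direction $e$ such that
\[
E'=\{x\in E:\ e\text{ is good for }x\}\qquad\text{satisfies}\qquad\Vol(E')\ge\tfrac12\Vol(E).
\]

\textbf{Step 3: Counting on lines.} We claim that a segment of length $\ell$ parallel to $e$ contains at most $d$ points of $E'$ with mutual distances at least $r$.

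Suppose that it contains $d+1$ such points $x_i=y+\tau_ie$, with $\tau_0<\dots<\tau_d$. Put $g(\tau)=f(y+\tau e)$ on $J=[\tau_0-r,\tau_d+r]$, and note that $|J|\le3\ell$. By \eqref{e:small} and \eqref{e:good1},
\[
|g(\tau_i)|<\epsilon\,m(x_i,r,e)\le\epsilon\|g\|_{[\tau_i-r,\tau_i+r]} .
\]
Next, let $I\subset J$ be a compact interval of positive length that contains $\tau_i$. Choose $s=2^{-j}\ell$, $j\ge0$, with $2s<|I|\le4s$. Then $I$ lies in $[\tau_i-4s,\tau_i+4s]$, and it contains one of the intervals $[\tau_i-s,\tau_i]$ and $[\tau_i,\tau_i+s]$. By \eqref{e:Pxs} and \eqref{e:good2}, the polynomial $p(\tau)=P_{x_i,s}(y+\tau e)$ satisfies
\[
\|g-p\|_I\le\omega(s)M(x_i,s)\le\epsilon\,m(x_i,s,e)\le\epsilon\|g\|_I .
\]
Thus $g$ satisfies both conditions of Lemma \ref{l:count}, which is impossible. This proves the claim.

By the claim, the part of $E'$ on any such segment is covered by $d$ intervals of length $2r$. A line meets $B_1$ in a set covered by $\lceil2/\ell\rceil$ segments of length $\ell$. Integrating over the lines parallel to $e$ gives
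\[
\Vol(E)\le2\Vol(E')\le C(n)\,d\,r/\ell .
\]

\textbf{Step 4: Conclusion.} Replacing $r$ by $r/\eta$, we have shown that
\[
\Vol\{x\in B_1:\ \dist(x,Z)<r\}\le Cr
\]
for $r\le\eta\ell$. For larger $r$ this is trivial. Given $0<r\le1$, choose a maximal subset of $Z\cap B_1$ with mutual distances at least $2r$. As $z$ ranges over this subset, the sets $B_r(z)\cap B_1$ are disjoint and have volume at least $c(n)r^n$. So the subset has at most $Cr^{1-n}$ elements. The balls $B_{2r}(z)$ cover $Z\cap B_1$, and both estimates of Theorem \ref{t:zero} follow. \qed

\section{Proof of the Main Theorems}\label{s:proof}

It remains to combine the results above and to check the doubling condition in the Lipschitz case.

\subsection{Proof of Theorem \ref{t:Holder}}

By Proposition \ref{p:approx}, the function $u(\cdot,t_0)$ is approximable, with parameters depending only on $n,\lambda,\alpha,\rho,D$. Theorem \ref{t:zero} gives \eqref{e:main}. \qed

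\subsection{Proof of Theorem \ref{t:Lip}}

We verify \eqref{e:doubling} by a standard chain of balls. Let $f=u(\cdot,t_0)$. If $s\le1$ and $Q_{4s}(x,t_0)\subset Q_2$, then Theorem \ref{t:EFV} applies to
\[
v_{x,s}(y,t)=u(x+sy,\,t_0+s^2t),
\]
which satisfies the structural assumptions with the same $\lambda$.

If $f$ vanishes near a point $x\in B_2$, then Theorem \ref{t:EFV}(1) shows that $f$ vanishes on $B_s(x)$ for every such $s$. The interior of $Z_{t_0}$ is therefore relatively closed in $B_2$. Since $f\not\equiv0$, this interior is empty. It follows that $\Lambda<\infty$ and that the integrals in \eqref{e:doubling} are positive.

Normalize $\int_{Q_2}u^2=1$ and put $\sigma=\sqrt\delta/8$. Then $Q_{4\sigma}(x,t_0)\subset Q_2$ for every $x\in B_{3/2}$. Let
\[
\Phi(x)=\int_{B_\sigma(x)}f^2 .
\]
Apply Theorem \ref{t:EFV}(1) to $v_{x,\sigma}$ with $r=1/2$. For $x,x'\in B_{3/2}$ with $|x-x'|\le\sigma/2$, it gives
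\begin{equation}\label{e:chain}
\Phi(x)\le C\Big(\int_{B_{\sigma/2}(x)}f^2\Big)^\gamma\le C\,\Phi(x')^\gamma ,
\end{equation}
where $C=C(n,\lambda,\delta)$ and $\gamma=\gamma(n,\lambda)\in(0,1)$.

The ball $B_{3/2}$ is covered by $C(n,\delta)$ balls of radius $\sigma$ with centers in $B_{3/2}$. Hence $\Phi(x_0)\ge c(n,\delta)/\Lambda$ for some $x_0\in B_{3/2}$. Every $x\in B_1$ can be reached from $x_0$, along a segment, in at most $6/\sigma+1$ steps of length at most $\sigma/2$. Iterating \eqref{e:chain}, we get
\[
\Phi(x)\ge c_0=c_0(n,\lambda,\Lambda,\delta)>0\qquad\text{for all }x\in B_1 .
\]

For each $x\in B_1$, the ratio $\Theta$ of $v_{x,\sigma}$ is thus at most $\Theta_0=(c_0\sigma^2)^{-1}$. With $K=N\log(N\Theta_0)$, Theorem \ref{t:EFV}(2) gives \eqref{e:doubling} for $D=K^K$ and $\rho=\sigma K^{-1/2}$. These constants depend only on $n,\lambda,\Lambda,\delta$. Moreover $\rho\le1/8$ and $4\rho^2<t_0+4$. Theorem \ref{t:Holder} now gives \eqref{e:main}. \qed

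\end{document}
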